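\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bbA}{\mathbb A}
\newcommand{\UU}{\mathbf U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tq}{\tilde q}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
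\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Failure of positivity for $V_2$]{Failure of positivity for the $V_2$-polynomial of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $V_2$-polynomial, the knot invariant attached to the eight-dimensional Kac modules of quantum $\gl(2|1)$, need not have alternating signs on an alternating knot. This answers a question of Garoufalidis and Li, who observed that the signs alternate for all alternating knots with at most $16$ crossings. We use the canonical basis of Kac modules to carry the braiding from polynomial weights to a self-dual weight, where we obtain a closed formula for a family of pretzel knots. We then deduce that the sign pattern fails for almost all prime alternating knot diagrams. Finally, we compare our formulas with the knot tables and treat the higher colors.
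\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\addtocontents{toc}{\protect\setcounter{tocdepth}{0}}

\subsection{}
The Alexander and Jones polynomials of an alternating knot have coefficients of alternating sign \cite{Cro,Mur,Thi}. Both facts were later explained by categorification: the knot Floer homology and the Khovanov homology of an alternating knot are thin \cite{OS,Lee}. A sign pattern in another knot polynomial is therefore evidence for a thin homology theory behind it.

The Kac modules of $\UU_q(\gl(2|1))$ give a sequence of two-variable knot polynomials $\LG^{(n)}$, one for each dimension $4n$. The first is the Links--Gould polynomial. Ishii \cite{Ish} conjectured that it alternates on alternating knots. This was recently proved by Harper and Kohli \cite{HK}, and a cancellation-free state sum is given in \cite{CHKT}.

\subsection{}
The second member of the sequence is the polynomial $V_2(t,\tq)\in\Z[t^{\pm1},\tq^{\pm1}]$ of Garoufalidis and Kashaev \cite{GK,GHKKW}. Garoufalidis and Li \cite[Proposition 1.12]{GL} found that
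\begin{equation}\label{eq:GL}
V_{J,2}(t,-\tq)\in\Z_{\geq0}[t^{\pm1},\tq^{\pm1}]
\end{equation}
for each of the $491{,}327$ prime alternating knots $J$ with at most $16$ crossings. They found the same for $V_1=\LG^{(1)}$, whereas $V_3$ and $V_4$ fail on the trefoil. They asked whether this is an accident of low crossing number or a hint of a categorification \cite[Question 1.13]{GL}. The theorem of Harper and Kohli shows that it is no accident for $V_1$. To our knowledge, the case of $V_2$ has remained open.

\subsection{}
We show that \eqref{eq:GL} is an accident. Call a knot $J$ {\em coherent} if the nonzero coefficients of $V_{J,2}(t,-\tq)$ all have the same sign. For odd $r\geq3$, let $P_r$ be the pretzel knot $P(3,\ldots,3)$ with $r$ entries. It is prime and alternating, with $3r$ crossings.

\begin{thma}
For every odd $r\geq 3$,
\[
V_{P_r,2}(1,-1)=25^{r-2}\,(147r^2-72r-1250)+(24+11i)^r+(24-11i)^r .
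\]
This number is negative for $r=153$. For $r=153$, and for all sufficiently large odd $r$, the function $x\mapsto V_{P_r,2}(1,-x)$ has a positive real zero. For these $r$, neither $P_r$ nor its connected sum with any knot is coherent.
\end{thma}

One of our tools is a construction of Clark \cite{Cla}. The finite-dimensional representations of quantum $\gl(m|1)$ are not semisimple, but the polynomial ones are. Clark uses the polynomial modules to construct a canonical basis of $\UU^-$, and shows that it descends to every Kac module. The resulting basis does not depend on the continuous parameter of the highest weight, so it carries information from polynomial weights to all the others.

We write the braiding in this basis. This gives the spectrum at the weight $t=1$, where the module is self-dual and its tensor square is not semisimple. At this weight the rational tangles span a commutative algebra of dimension six. Isotopy gives five linear conditions on the class of a clasp. The lowest canonical basis vector, together with the integrality of the canonical lattice, supplies a sixth.

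It turns out that a band with three half-twists has a pair of complex eigenvalues, of modulus $\sqrt{697}$ at $\tq=-1$, while its real eigenvalues equal $25$. The ratio is only about $1.056$. This is why a long pretzel knot is needed before the complex pair takes over.

The same pair of eigenvalues shows that failure is the typical behavior. We use Chapman's model of random diagrams \cite{Cha}, in which diagrams on the sphere are {\em rooted} by marking a half-edge.

\begin{thmb}
Among the rooted, reduced, prime alternating knot diagrams with $N$ crossings, the proportion which represent a coherent knot tends to $0$ as $N\to\infty$.
\end{thmb}

In particular, $V_2$ is not the Euler characteristic of a homology theory in which, for every alternating knot, the homological degree and the $\tq$-degree have a constant difference modulo $2$. We also check that $\LG^{(n)}$ fails to alternate on the trefoil for every $n\geq3$. Thus the Links--Gould polynomial is the only member of the sequence which alternates on alternating knots.

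Three further ingredients have precedents. A six-dimensional space of tangles colored by the adjoint representation of a simple Lie algebra is used in \cite{MM} to compute invariants of arborescent knots. The use of dominant eigenvalues to locate zeros goes back to \cite{BKW}. The counting argument in Lemma \ref{lem:pattern} is that of \cite{BGR,Cha}.

\subsection{}
We do not know the least crossing number of an alternating knot which is not coherent; by \cite{GL} and Theorem A it lies between $17$ and $459$. Theorem B counts diagrams, and we have not proved the analogous statement for knot types. Our results do not bear on the log-concavity conjecture for $V_1$ in \cite{GLY}.

\subsection{}
In Section \ref{sec:kac}, we recall Kac modules, their canonical bases and their link invariants, and we find the spectrum of the braiding. In Section \ref{sec:selfdual}, we study the self-dual module and prove Theorem A. In Section \ref{sec:random}, we prove Theorem B. Section \ref{sec:examples} contains examples and the higher colors.

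\addtocontents{toc}{\protect\setcounter{tocdepth}{2}}
\section{Kac modules and their link invariants}\label{sec:kac}

The central $\gl(1)$ affects only framing factors, so we work with $\fsl(2|1)$.

\subsection{The quantum enveloping algebra}
Let $\bbA=\Z[q,q^{-1}]$. A {\em unit} means an element $\pm q^m$. We write $[m]=(q^m-q^{-m})/(q-q^{-1})$ and $x^{(m)}=x^m/[m]!$, and a bar denotes the substitution $q\mapsto q^{-1}$.

The simple roots are $\alpha_1$, which is even, and $\alpha_2$, which is odd, with
\[
(\alpha_1,\alpha_1)=2,\qquad(\alpha_1,\alpha_2)=-1,\qquad(\alpha_2,\alpha_2)=0 .
\]
Let $\UU=\UU_q(\fsl(2|1))$ be the corresponding algebra over $\Q(q)$. Its generators satisfy $F_2^2=0$ and $F_1F_2F_1=F_1^{(2)}F_2+F_2F_1^{(2)}$, and likewise for $E_1,E_2$. The supercommutator of $E_j$ and $F_k$ acts on the weight $\mu$ by $\delta_{jk}[(\alpha_j,\mu)]$. Modules are finite-dimensional weight modules, and $\Pi$ is the parity shift.

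\subsection{Canonical bases}
For $n\geq1$ and $a\in\Z$, let $K(n,a)$ be the Kac module whose highest weight $\lambda$ satisfies $(\alpha_1,\lambda)=n-1$ and $(\alpha_2,\lambda)=a$. We take its highest weight vector $w^+$ to be odd. As a $\UU^-$-module it is $\UU^-/\UU^-F_1^n$. If $V$ is the $n$-dimensional simple module of highest weight $\lambda$ over the even subalgebra, then
\begin{equation}\label{eq:char}
\ch K(n,a)=\ch V\cdot(1+e^{-\alpha_2})(1+e^{-\alpha_1-\alpha_2}).
\end{equation}
The modules with $a>0$ are restrictions of simple polynomial modules.

\begin{prop}[{\cite[Theorem A, \S3.4 and \S5.1]{Cla}, \cite[\S8]{CHW}}]\label{prop:CB}
The canonical basis of $\UU^-$ consists of
\[
F_1^{(r)},\qquad F_2F_1^{(r)},\qquad F_1^{(r+1)}F_2,\qquad F_2F_1^{(r+1)}F_2\qquad(r\geq0).
\]
The elements with $r<n$, applied to $w^+$, form a basis of $K(n,a)$. Its $\bbA$-span is stable under all divided powers of the $E_j$ and $F_j$.
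\end{prop}

In this basis the matrices of the $F_j$ do not depend on $a$. By the commutation relations, those of the $E_j$ are Laurent polynomials in $q^a$ over $\Q(q)$.

\subsection{Link invariants}
We collect the known facts that we need. See \cite{KT,GP,GPT} for the constructions, and \cite{GHKKW} for an account in the present setting.

\begin{prop}\label{prop:known}
The $\UU$-modules form a ribbon category with the following properties.
\begin{enumerate}
\item If $a(a+n)\neq0$, then $K(n,a)$ is simple and projective, has quantum dimension zero, and has dual $K(n,-a-n)$. Such modules and their parity shifts are called {\em typical}.
\item The twist acts on $K(n,a)$ by $\theta=q^{-2a(a+n)}$. The braiding $\check R$ is the composite of an operator $\Theta$, multiplication by $q^{(\mu,\nu)}$ on a tensor of weights $\mu,\nu$, and the super flip. Here $\Theta$ is the product, over the three positive roots $\gamma$ in a convex order, of
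\[
1+\sum_{r\geq1}u_{\gamma,r}\,(q-q^{-1})^r\,[r]!\;E_\gamma^{(r)}\otimes F_\gamma^{(r)},
\]
where $E_\gamma,F_\gamma$ are PBW root vectors, the $u_{\gamma,r}$ are units, and only $r=1$ occurs for odd $\gamma$.
\item The projective modules carry a modified trace, with modified dimensions
\[
\mathsf d(K(n,a))=\frac{[n]}{[a][a+n]}=-\mathsf d(\Pi K(n,a)).
\]
A framed link colored by a typical module $K$, when cut open, acts by a scalar which does not depend on the cut. For the closure of a tangle, this scalar is the modified trace of the tangle divided by $\mathsf d(K)$. Passing to the mirror image replaces $q$ by $q^{-1}$.
\item For a $0$-framed knot $J$ colored by $K(n,a)$, the scalar is the value $\LG^{(n)}_J(q^a,q)$ of a Laurent polynomial. By \cite[Theorems 1.3 and 1.5]{GHKKW},
\[
\LG^{(2)}_J(q^a,q)=V_{J,2}(q^{2a+2},q^2),\qquad V_{J,2}(t,1)=\Delta_J(t)^2\neq0 .
\]
\end{enumerate}
\end{prop}

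By (1), typical modules are also injective, so typical composition factors split off from any module. Some sources use the inverse braiding. This replaces each knot by its mirror image and affects neither Theorem A nor Theorem B.

\subsection{The spectrum of the braiding}
Let $K=K(n,a)$, and set $R=\theta^{-1}\check R\in\End(K\otimes K)$. For $0\leq j<n$, put $k=2n-1-2j$ and $c_j=j(2n-1-j)$. Consider the following modules and scalars, where $K(0,\cdot)=0$.
\begin{equation}\label{eq:table}
\begin{array}{l|l}
\Pi K(k,\,2a+j)&(-1)^{j+1}q^{2a-c_j}\\[2pt]
K(k+1,\,2a+j)&(-1)^{j}q^{-j-c_j}\\[2pt]
K(k-1,\,2a+j+1)&(-1)^{j}q^{j+1-2n-c_j}\\[2pt]
\Pi K(k,\,2a+j+1)&(-1)^{j+1}q^{-2a-2n-c_j}
\end{array}
\end{equation}

\begin{prop}\label{prop:spectrum}
If $a>0$, then $K\otimes K$ is the direct sum of the modules in \eqref{eq:table}, and $R$ acts on them by the listed scalars. For every $a\in\Z$, the character of a generalized eigenspace of $R$ is the sum of the characters of the modules listed with that eigenvalue.
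\end{prop}

\begin{proof}
Write $V\otimes V=\bigoplus_j V^j$, with $\dim V^j=2n-1-2j$. By \eqref{eq:char} and the Clebsch--Gordan rule, $\ch(K\otimes K)$ is the sum of the characters in \eqref{eq:table}.

Suppose $a>0$. Then all the listed modules are typical, so $K\otimes K$ is their direct sum. On a summand with twist $\theta'$, we have $R^2=\theta'\theta^{-4}$. This gives the listed scalars up to sign.

To find the signs, take the trace of $R$ on each weight space in the canonical basis, and put $q=1$. Then $R$ becomes the super flip, whose graded trace is
\[
-\Big(\sum_j(-1)^j\ch V^j\Big)(1-e^{-2\alpha_2})(1-e^{-2\alpha_1-2\alpha_2}).
\]
Divide by the last two factors in \eqref{eq:char}, and expand into simple characters of the even subalgebra. This gives the sum of the signs on each isotypic component, and it agrees with \eqref{eq:table}.

Now let $a$ vary. Since $\theta^{-1}q^{(\lambda,\lambda)}=q^{2a}$, the matrix of $R$ in the canonical basis is a Laurent polynomial in $q^a$. We have just computed its characteristic polynomial on each weight space $2\lambda-\nu$ for infinitely many values of $q^a$. The same formula therefore holds for all $a$.
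\end{proof}

\section{The self-dual module and pretzel knots}\label{sec:selfdual}

In this section and the next, $K=K(2,-1)$. This module is typical and self-dual, with highest weight $\lambda=\alpha_1+\alpha_2$ and twist $q^2$. It is a deformation of the adjoint representation. We set
\[
z=-q^{-2},\qquad \omega=q^{-1},\qquad s=z+z^{-1},\qquad \sigma=-\check R=z^{-1}R,
\]
so that $\omega^2=-z$. The invariant of a knot $J$ colored by $K$ is
\[
W_J(z)=V_{J,2}(1,-z^{-1}).
\]
If $J$ is coherent, then $W_J$ has no positive real zero.

\subsection{The tensor square}
An isomorphism $K\cong K^*$ gives maps $\ev:K\otimes K\to\mathbf 1$ and $\coev:\mathbf 1\to K\otimes K$. Let $e=\coev\circ\ev$. Then $e\neq0$, and $e^2=0$ because $K$ has quantum dimension zero.

\begin{lem}\label{lem:square}
There is a decomposition
\[
K\otimes K=K(4,-2)\oplus\big(\Pi K(3,-2)\oplus\Pi K(3,-1)\big)\oplus M\oplus K\oplus K
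\]
into generalized eigenspaces of $\sigma$, with respective eigenvalues $z^{-1}$, $1$, $z$, $\omega$, $-\omega$. The algebra $\End(M)$ has the basis $1,e$.
\end{lem}

\begin{proof}
The decomposition follows from Proposition \ref{prop:spectrum}, since typical composition factors split off. The summand $M$ has the character of $K(1,-1)\oplus K(1,0)$. Its composition factors, up to parity, are $\mathbf 1,\mathbf 1,L,L^*$, where $L$ is the simple module with weights $-\alpha_2$, $-\alpha_1-\alpha_2$, $-\alpha_1-2\alpha_2$.

Since $\lambda$ is not a weight of $L\otimes K$, there are no nonzero maps in either direction between $K$ and $L\otimes K$. By duality, $\Hom(K\otimes K,L)=\Hom(K\otimes K,L^*)=0$. Moreover, $\Hom(K\otimes K,\mathbf 1)$ is one-dimensional. Left exactness of $\Hom(M,-)$ now gives $\dim\End(M)\leq2$. The map $e$ factors through $\mathbf 1$, so it is a nonzero nilpotent element of $\End(M)$.
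\end{proof}

The lemma gives $\ev\circ\sigma=z\,\ev$, that is, $\ev\circ\check R=\theta^{-1}\ev$. This is the condition under which the invariant of framed tangles colored by a self-dual simple object does not depend on orientations (cf.\ \cite{Tur}).

We may therefore evaluate unoriented tangle diagrams, using $\sigma^{\pm1}$ for crossings and $\ev,\coev$ for caps and cups. A positive kink contributes $-\theta=z^{-1}$. Write $\langle D\rangle$ for the scalar obtained by cutting open a link diagram $D$. If $D$ represents a knot $J$, then
\begin{equation}\label{eq:writhe}
W_J(z)=z^{\mathrm{writhe}(D)}\langle D\rangle .
\end{equation}

\subsection{The algebra of twists}
Let $\pi_1,\pi_2,\pi_3,\pi_+,\pi_-$ be the projections onto the five generalized eigenspaces, in the order of Lemma \ref{lem:square}. Together with $e$, they form a basis of a commutative algebra $\cA$. We write
\[
x=x_1\pi_1+x_2\pi_2+x_3\pi_3+x_+\pi_++x_-\pi_-+x_ee\qquad(x\in\cA).
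\]
Let $\tr$ be the modified trace divided by $\mathsf d(K)$, so that the trace of a tangle is the bracket of its closure.

\begin{lem}
For $x\in\cA$, we have
\begin{equation}\label{eq:trace}
\tr x=\frac{s\,x_1-2(s-1)\,x_2}{s-2}-x_3+x_++x_-+x_e .
\end{equation}
Moreover, $\sigma_e=z(z+1)/(z-1)$. In particular, $\sigma$ generates $\cA$.
\end{lem}

\begin{proof}
Proposition \ref{prop:known}(3) gives $\tr\pi_1=[4]/[2]^3$, $\tr\pi_2=-2[3]/[2]^2$ and $\tr\pi_\pm=1$. Here $[2]^2=2-s$, $[3]=1-s$ and $[4]=-s[2]$. The closures of $e$, $1$ and $\sigma$ give $\tr e=1$, $\tr1=0$ and $\tr\sigma=z^{-1}$. The second of these equations gives $\tr\pi_3=-1$, and the third gives $\sigma_e$.
\end{proof}

For example, \eqref{eq:trace} yields
\begin{equation}\label{eq:small}
\tr\sigma^{\pm2}=s(s+2),\qquad
\tr\sigma^{3}=z^{-3}+2z^{-2}+4z^{-1}+4+6z+6z^2+2z^3 .
\end{equation}

Define the quarter turn of $f\in\End(K\otimes K)$ by
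\begin{equation}\label{eq:rho}
\rho(f)=(\ev\otimes1\otimes1)(1\otimes f\otimes1)(1\otimes1\otimes\coev),
\end{equation}
and let $v_m=\rho(\sigma^{-m})$ be the horizontal band with $m$ half-twists. Thus $v_0=e$ and $v_{\pm1}=\sigma^{\pm1}$, while $v_2$ is a clasp.

\begin{lem}\label{lem:twists}
The following hold.
\begin{enumerate}
\item Every $v_m$ lies in $\cA$, and $\rho$ restricts to a linear involution of $\cA$.
\item For $x\in\cA$, we have $\rho(x)e=(\tr x)e$. In particular, $\tr v_m=z^{-m}$ and $(v_m)_3=\tr\sigma^{-m}$. Also $\tr(v_lv_m)=\tr\sigma^{-l-m}$.
\item The six coordinates of $v_{-m}$ are the bar conjugates of those of $v_m$.
\item $v_2\sigma^{-1}=z^{-1}v_{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:square}, the centralizer of $\sigma$ is spanned by $\cA$ and the two projections onto $\Pi K(3,-2)$ and $\Pi K(3,-1)$. The half turn $\rho^2$ is transposition. It fixes $\sigma$, and it exchanges these two projections because their images are dual. Hence $\cA$ consists of the endomorphisms which commute with $\sigma$ and are fixed by $\rho^2$. The tangle $v_m$ is fixed by a half turn, and it commutes with $\sigma$ by a flype, which preserves the total framing. Since the powers of $\sigma$ span $\cA$, this proves (1).

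The identities in (2) express isotopies of diagrams on the sphere.

For (3), write any one of the five projections as $\pi=f(\sigma)$. Each eigenvalue $\xi$ of $\sigma$ satisfies $\bar\xi=\xi^{-1}$, so also $\pi=\bar f(\sigma^{-1})$. Taking mirror images gives $\tr(v_{-m}\pi)=\overline{\tr(v_m\pi)}$, and likewise with $e$ in place of $\pi$. The coefficients in \eqref{eq:trace} are nonzero and bar-invariant, so (3) follows.

The tangles $v_2\sigma^{-1}$ and $v_{-2}$ are both rational with fraction $-1/2$. They are isotopic, so their classes differ by a power of $z$. Comparing the coefficients of $\pi_3$, using (2) and \eqref{eq:small}, gives (4).
\end{proof}

\subsection{The clasp and the triple twist}
We first extract two facts about the clasp from the canonical basis.

\begin{lem}\label{lem:corner}
The eigenvalues of $v_2$ lie in $\bbA$, and $(v_2)_2=\pm(s+2)(1+z^{-1})$.
\end{lem}

\begin{proof}
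Orient $v_2$ as an endomorphism of $K\otimes K^*$. By Propositions \ref{prop:CB} and \ref{prop:known}(2), the maps $\check R^{\pm1}$ preserve the lattice spanned by the canonical basis. The duality maps of the ribbon category preserve the lattices spanned by this basis and its dual basis. Thus the eigenvalues of $v_2$ are integral over $\bbA$. They lie in $\Q(q)$, so they lie in $\bbA$.

The lowest canonical basis vector of $K$ is $w^-=bw^+$, where
\[
b=F_2F_1^{(2)}F_2=F_1F_2F_1F_2=F_2F_1F_2F_1 .
\]
Put $b'=E_2E_1^{(2)}E_2$. The commutation relations give, in turn,
\[
E_2w^-=F_1^{(2)}F_2w^+,\qquad E_1^{(2)}F_1^{(2)}F_2w^+=F_2w^+,\qquad E_2F_2w^+=-w^+ .
\]
Hence $b'w^-=-w^+$.

Let $\mu(f)$ be the coefficient of $w^-\otimes w^+$ in $f(w^+\otimes w^-)$. By \eqref{eq:rho}, the map $\rho(f)$ acts on $w^+\otimes w^+$ by $\mu(f)$ times a constant independent of $f$. This vector lies in the image of $\pi_2$, and $(v_{-1})_2=1$. Therefore $(v_{-2})_2=\mu(\sigma^2)/\mu(\sigma)$.

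Since $\Theta$ fixes $w^+\otimes w^-$, this ratio is a unit times the coefficient of $w^+\otimes w^-$ in $\Theta(w^-\otimes w^+)$. The only PBW monomial of weight $2\lambda$ contains each positive root once. So the relevant term of $\Theta$ is a unit times $(q-q^{-1})^3\,b'\otimes b$. We conclude that $(v_{-2})_2$ is a unit times $(1+z)^3$.

By Lemma \ref{lem:twists}(4), we can now write $(v_2)_2=\epsilon\,(s+2)(1+z^{-1})$ with $\epsilon$ a unit. Parts (3) and (4) of that lemma give $(v_2)_2=z^{-1}\overline{(v_2)_2}$. Thus $\epsilon=\bar\epsilon$, and $\epsilon=\pm1$.
\end{proof}

\begin{prop}\label{prop:clasp}
The eigenvalues of the clasp are
\begin{align*}
(v_2)_1&=2z^{-1}(s+2),&(v_2)_2&=(1+z^{-1})(s+2),\\
(v_2)_3&=s(s+2),&(v_2)_\pm&=(1+z^{-1})(s+1)(1\pm\omega).
\end{align*}
\end{prop}

\begin{proof}
Write $x=v_2$ and $T_k=\tr(x\sigma^k)$. Lemma \ref{lem:twists} and \eqref{eq:small} give $x_3=s(s+2)$ and
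\[
T_1=\tr\sigma^{-3},\qquad T_0=z^{-2},\qquad T_{-1}=z,\qquad T_{-2}=z^{-1}\tr\sigma^3 .
\]
On the other hand, \eqref{eq:trace} gives
\begin{equation}\label{eq:linear}
\begin{split}
T_k-zT_{k-1}={}&\frac{z+1}{z-1}\big(z^kx_3-sz^{1-k}x_1\big)+\frac{2z(s-1)}{z-1}\,x_2\\
&+(1+\omega)\omega^kx_++(1-\omega)(-\omega)^kx_- .
\end{split}
\end{equation}
For $k=1,0,-1$, the left side equals $G$, $z^{-2}-z^2$ and $-\bar G$ respectively, where
\[
G=z^3+2z^2+4z+4+5z^{-1}+6z^{-2}+2z^{-3}.
\]
Once $x_2$ is given, these three equations determine $x_1,x_+,x_-$, because their matrix is a rescaled Vandermonde matrix in $z^{-1},\omega,-\omega$. Substitution shows that the stated values solve them.

It remains to exclude the negative sign in Lemma \ref{lem:corner}. Add $z$ times the equation for $k=-1$ to the equation for $k=1$. This eliminates $x_\pm$, and shows that $2x_2-s(1+z)x_1$ is the same for all solutions. The negative sign would therefore give
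\[
x_1=2z^{-1}(s+2)\,(1-2/s).
\]
This has a pole at $z^2=-1$, contrary to Lemma \ref{lem:corner}.
\end{proof}

\begin{cor}\label{cor:triple}
The element $\tau=z^3v_3$ has the coordinates
\begin{align*}
\tau_1&=3+6z+8z^2+6z^3+2z^4,\\
\tau_2&=2+6z+7z^2+6z^3+3z^4+z^5,\\
\tau_3&=2+6z+6z^2+4z^3+4z^4+2z^5+z^6,\\
\tau_\pm&=(2+6z+7z^2+5z^3+3z^4+z^5)\pm\omega\,(1+2z+2z^2+3z^3+2z^4+z^5),\\
\tau_e&=(2z+4z^2+2z^3+2z^4+2z^5+z^6+z^7)/(z-1).
\end{align*}
\end{cor}

\begin{proof}
Put $g=s+1$ and
\begin{align*}
p(X)&=(X-z^{-1})(X-1)(X-z)(X^2+z)\\
&=X^5-gX^4+(g+z)X^3-(1+zg)X^2+zgX-z .
\end{align*}
Then $p(\sigma)=p'(z)\sigma_e\,e=z(z+1)^3(z-1)\,e$. Multiply by $\sigma^{-3}$, apply $\rho$, and use Lemma \ref{lem:twists}(4). The result is
\[
v_3=v_2(g+\sigma^{-1})-(g+z^{-1})\sigma-gz^{-1}\sigma^{-1}+(1+gz^{-1})e-z^{-3}(z+1)^3(z-1).
\]
Proposition \ref{prop:clasp} now gives the five eigenvalues, and $\tr\tau=1$ gives $\tau_e$.
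\end{proof}

\subsection{Pretzel knots}\label{subsec:pretzel}
For real $z>0$ we take $\omega=i\sqrt z$, so that $\tau_+$ and $\tau_-$ are complex conjugates. At $z=1$,
\[
\tau_1=\tau_2=\tau_3=25,\qquad\tau_\pm=24\pm11i,\qquad|\tau_\pm|^2=697>25^2 .
\]
We can therefore fix a nondegenerate compact interval $\cI\subset(1,\infty)$ on which
\begin{equation}\label{eq:dominant}
|\tau_+|>z^{3/2}\max(\tau_1,\tau_2,\tau_3).
\end{equation}
Let $\vartheta(z)=\arg\tau_+\in(0,\pi/2)$. The rational function $\tan^2\vartheta$ vanishes at $z=0$ but not at $z=1$, so $\vartheta$ is not constant on $\cI$.

\begin{proof}[Proof of Theorem A]
The closure of $v_3^r$ is a diagram of $P_r$, up to mirror image, with writhe $3r$. Thus $W_{P_r}=\tr\tau^r$. For all $r\geq0$, \eqref{eq:trace} gives
\begin{equation}\label{eq:pretzel}
\tr\tau^r=\frac{(1+z^2)\tau_1^r-2(1-z+z^2)\tau_2^r}{(1-z)^2}-\tau_3^r+r\tau_e\tau_3^{r-1}+\tau_+^r+\tau_-^r .
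\end{equation}

Expand this at $z=1$. For $j=1,2,3$, the coefficient of $(z-1)^d$ in $\tau_j^r$ is $25^r$ times a polynomial in $r$ of degree at most $d$. Hence
\[
\tr\tau^r\big|_{z=1}=25^{r-2}Q(r)+2\operatorname{Re}(24+11i)^r
\]
for a polynomial $Q$ of degree at most $2$. The same argument applies to $\sigma^m$, and the values at $m=0,\pm1$ give
\[
\tr\sigma^m\big|_{z=1}=3m^2-2+2\operatorname{Re}i^m .
\]
At $z=1$ we thus have $\tr\tau^0=0$, $\tr\tau=1$ and $\tr\tau^2=\tr\sigma^{-6}=104$. Since $(24+11i)^2=455+528i$, it follows that $Q(0)=-1250$, $Q(1)=-1175$ and $Q(2)=-806$. So $Q(r)=147r^2-72r-1250$, which proves the formula.

Take $r=153$. From $2\vartheta(1)=\pi/4+\arctan(73/983)$ we obtain $0.4297<\vartheta(1)<0.4298$. Hence $|153\,\vartheta(1)-21\pi|<0.24$, and $\cos(153\,\vartheta(1))<-0.97$. Also $\log(697/625)>0.109$, so $(697/625)^{153/2}>4000$. Therefore
\[
25^{-153}\,W_{P_{153}}(1)<\frac{147\cdot153^2}{625}-2\cdot0.97\cdot4000<5510-7760<0 .
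\]
At $z=0$, \eqref{eq:pretzel} gives $W_{P_r}(0)=3^r-2^r>0$. Thus $W_{P_{153}}$ has a zero in $(0,1)$.

As $r\to\infty$, \eqref{eq:dominant} and \eqref{eq:pretzel} give
\[
W_{P_r}(z)=|\tau_+|^r\big(2\cos r\vartheta(z)+o(1)\big)
\]
uniformly on $\cI$. Since $\vartheta$ is not constant there, $W_{P_r}$ has a zero in $\cI$ for all large odd $r$.

Finally, $W$ is multiplicative under connected sum, because a cut knot acts on $K$ by a scalar. So every knot with one of these $P_r$ as a summand has a positive real zero of $W$, and is not coherent.
\end{proof}

\section{Random alternating diagrams}\label{sec:random}

A prime diagram has no connected summands, and a fixed subtangle need not force a zero. We use instead a large family of tangles with a common crossing number, most of which destroy coherence whatever the rest of the diagram may be.

\subsection{A family of tangles}
A {\em shadow} is a diagram without over- and under-crossing information. For a set $A$ of its crossings, let $\partial A$ be the number of edges leaving $A$, counting the ends of a tangle. Call a four-ended tangle, or its shadow, {\em admissible} if
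\begin{itemize}
\item it consists of two arcs, each joining opposite ends; and
\item $\partial A\geq4$ for every nonempty set $A$ of its crossings.
\end{itemize}

A knot shadow with at least three crossings is reduced and prime exactly when $\partial A\geq4$ for all proper nonempty $A$. We will use the standard inequalities
\begin{equation}\label{eq:submod}
\begin{aligned}
\partial(A\cap B)+\partial(A\cup B)&\leq\partial A+\partial B,\\
\partial(A\setminus B)+\partial(B\setminus A)&\leq\partial A+\partial B .
\end{aligned}
\end{equation}
The first shows that the condition $\partial A\geq4$ is preserved when a crossing is replaced by a tangle satisfying it. In particular, it is preserved by products of tangles, which are substitutions into $\sigma^2$.

\begin{prop}\label{prop:family}
Let $\varepsilon>0$. There is a finite nonempty set $\cF$ of admissible alternating tangles with the following properties. They have distinct shadows, a common crossing number, and the same pattern of over- and under-ends as $\sigma$. If one crossing of any knot diagram is replaced by a member of $\cF$, then at most $\varepsilon|\cF|$ of the choices give a coherent knot.
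\end{prop}

\begin{proof}
We make three choices. First, fix an integer $k$. Choose transcendental $z_1,\ldots,z_k\in\cI$ such that $2\pi$ and the numbers $\psi_l=\vartheta(z_l)-3\pi/2$ are linearly independent over $\Q$. This is possible because $\vartheta(\cI)$ is uncountable. Each $z_l$ defines an embedding $\Q(q)\to\C$, with $\omega\mapsto i\sqrt{z_l}$, and hence a complex algebra $\cA_l$.

Second, by Corollary \ref{cor:triple}, the element $v_3^2$ has five nonzero eigenvalues, no ratio of two of which is a root of unity. Its $e$-coordinate is nonzero, so its powers span $\cA$. By the Skolem--Mahler--Lech theorem, a nonzero linear form vanishes on only finitely many of these powers. The same holds for $v_{-3}^2$ by Lemma \ref{lem:twists}(3). We can therefore choose inductively an arbitrarily large finite set $\Lambda$ of positive even integers, such that any six of the $v_3^j$ with $j\in\Lambda$ are linearly independent, and likewise for the $v_{-3}^j$.

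Third, fix a large integer $H$, and put $C=6\max\Lambda+1$. For $H\leq r<2H$ and $j,j'\in\Lambda$, define
\[
U(r,j,j')=\rho\big(\rho(v_3^r\sigma^m)\,v_{-3}^j\big)\,v_3^{j'},\qquad m=6H+C-3(r+j+j').
\]
Here $0<m\leq3r+C$, and $r+m$ is odd. These diagrams are alternating and admissible, with $6H+C$ crossings and the same ends as $\sigma$. One reads off $j'$, $j$ and $r$ in turn from the shadow. Let $\cF$ be the set of these tangles.

Now fix the rest of a knot diagram. Inserting an element into it and taking the bracket defines a linear form $\phi_l$ on each $\cA_l$. By \eqref{eq:writhe}, if $U$ gives a coherent knot, then the real numbers $\phi_1(U),\ldots,\phi_k(U)$ are nonzero and have the same sign. We may thus assume that every $\phi_l$ is nonzero. We rescale it by a positive number to have norm one, for some fixed norm.

Put
\[
\Phi_{l,j,j'}(x)=\phi_l\big(\rho(\rho(x)\,v_{-3}^j)\,v_3^{j'}\big).
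\]
This form is real on the odd powers of $v_3$, since they give knots. The projections $\pi_\pm$ are complex conjugate combinations of those powers. Hence $\Phi_{l,j,j'}(\pi_+)$ and $\Phi_{l,j,j'}(\pi_-)$ are complex conjugates.

Consider the bilinear form $(x,y)\mapsto\phi_l(\rho(\rho(\pi_+)x)y)$. It is nonzero: by Lemma \ref{lem:twists}(2) we have $\rho(\pi_+)e=e$, so its value at $(e,y)$ is $\phi_l(y)$. By the choice of $\Lambda$, it follows that $\Phi_{l,j,j'}(\pi_+)$ vanishes for at most $10|\Lambda|$ pairs $(j,j')$. The unit sphere of linear forms is compact. So there is an $\eta>0$, independent of $H$ and of the diagram, such that
\begin{equation}\label{eq:eta}
|\Phi_{l,j,j'}(\pi_+)|\geq\eta\qquad(1\leq l\leq k)
\end{equation}
for all but at most $10k|\Lambda|$ pairs.

By \eqref{eq:dominant} and the bound $m\leq3r+C$, we have in $\cA_l$, as $H\to\infty$,
\[
\tau^r\sigma^m=|\tau_+|^rz_l^{m/2}\big(\zeta\pi_++\zeta^{-1}\pi_-+o(1)\big),\qquad
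\zeta=\exp\big(ir\vartheta(z_l)+im\pi/2\big).
\]
For a pair satisfying \eqref{eq:eta}, the number $\phi_l(U(r,j,j'))$ is therefore a positive multiple of
\[
\cos(r\psi_l+\gamma_l)+o(1).
\]
Here $\gamma_l$ does not depend on $r$, and the error is uniform over all diagrams.

For large $H$, coherence forces these $k$ cosines to be all at least $-1/2$, or all at most $1/2$. By Weyl's equidistribution theorem, this holds for a proportion at most $2(2/3)^k+o(1)$ of the values of $r$, uniformly in the $\gamma_l$. The proportion of $\cF$ giving coherent knots is thus at most
\[
10k/|\Lambda|+2(2/3)^k+o(1).
\]
This is less than $\varepsilon$ if we take $k$, then $|\Lambda|$, and then $H$ large enough.
\end{proof}

\subsection{Patterns in prime shadows}
Let $\cS_N$ be the set of rooted, reduced, prime knot shadows with $N$ crossings on the oriented sphere. Fix $\cF$ as in Proposition \ref{prop:family}. We surround its members by a frame, so that their occurrences cannot overlap.

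Draw a circle around a single crossing, meeting each of its four legs once. Replace one of the four new crossings by two crossings bounding a bigon. This joins the circle to one of the arcs, and gives an admissible shadow with six crossings. For $U\in\cF$, let $\widehat U$ be obtained by substituting the shadow of $U$ for the central crossing. All the $\widehat U$ have the same number $h$ of crossings.

A {\em site} of $D\in\cS_N$ is a copy of some $\widehat U$ in $D$ which does not contain the root crossing. The bigon fixes the position of the frame, so a site determines $U$.

\begin{lem}\label{lem:disjoint}
If $N>2h$, then distinct sites of $D\in\cS_N$ have no crossing in common.
\end{lem}

\begin{proof}
Suppose that their sets of crossings $A\neq B$ meet. They have the same size, so $A\cap B$, $A\cup B$, $A\setminus B$ and $B\setminus A$ are all proper and nonempty. By primality and \eqref{eq:submod}, we have $\partial(A\cap B)=\partial(A\setminus B)=4$. Since $\partial A=4$, these two parts of $A$ are joined by exactly two edges, and each carries two ends of the site. But any two ends of $\widehat U$ are joined by three edge-disjoint paths, two along the circle and one through $U$. This is a contradiction.
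\end{proof}

\begin{lem}\label{lem:pattern}
The proportion of shadows in $\cS_N$ with no site tends to $0$.
\end{lem}

\begin{proof}
We first show that $|\cS_N|^{1/N}$ converges. Deleting the root crossing of $D'\in\cS_{N'}$ leaves two arcs, each joining adjacent ends. Add one crossing between adjacent ends of different arcs. This gives an admissible shadow, which we substitute for the root crossing of $D\in\cS_N$. The pair $(D,D')$ can be recovered from the result by marking a bounded number of half-edges. Hence
\[
|\cS_N|\,|\cS_{N'}|\leq(N+N')^{c}\,|\cS_{N+N'-1}|
\]
for a constant $c$. The sets $\cS_N$ are nonempty for $N\geq3$, and they grow at most exponentially \cite{Tut}. Fekete's lemma remains valid with a logarithmic error term \cite{BE}, so $|\cS_N|^{1/N}$ has a finite limit $\beta\geq1$.

Let $\cS_N^0$ be the set of shadows with no site. In such a shadow, replace $k$ crossings other than the root by one fixed $\widehat U$. By Lemma \ref{lem:disjoint}, the sites of the result are exactly the $k$ inserted copies. The construction can therefore be reversed, and
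\[
\binom{N-1}{k}\,|\cS_N^0|\leq|\cS_{N+k(h-1)}| .
\]
Take $k=\lfloor\delta(N-1)\rfloor$ with $0<\delta<\beta^{-h}$. The binomial coefficient is at least $\delta^{-k}$, so
\[
\limsup_{N\to\infty}|\cS_N^0|^{1/N}\leq\beta\,(\delta\beta^{h})^{\delta}<\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B]
Each shadow carries exactly two alternating diagrams. They are mirror images, so coherence depends only on the shadow.

Call two shadows in $\cS_N$ equivalent if they differ only in the members of $\cF$ placed in their sites. By Lemma \ref{lem:disjoint}, such a change neither creates nor destroys a site. Hence a class with $k$ sites is in bijection with $\cF^k$. If $k\geq1$, fix the contents of all sites but one, and apply Proposition \ref{prop:family} to the remaining site. This shows that a proportion at most $\varepsilon$ of the class is coherent.

By Lemma \ref{lem:pattern}, the coherent proportion of $\cS_N$ is at most $\varepsilon+o(1)$. As $\varepsilon$ was arbitrary, the theorem follows.
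\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Small knots}
No tabulated value of $V_2$ was used above, so the tables provide an independent check. The closures of $\sigma^3$, $v_2\sigma^2$ and $v_3\sigma^2$ are the knots $3_1$, $4_1$ and $5_2$, with writhes $3$, $0$ and $5$. From \eqref{eq:trace}, Proposition \ref{prop:clasp} and Corollary \ref{cor:triple} we obtain
\begin{align*}
W_{3_1}={}&1+2z+4z^2+4z^3+6z^4+6z^5+2z^6,\\
W_{4_1}={}&25+22(z+z^{-1})+16(z^2+z^{-2})+8(z^3+z^{-3})+2(z^4+z^{-4}),\\
W_{5_2}={}&3+12z+28z^2+44z^3+54z^4+50z^5\\
&+40z^6+30z^7+18z^8+8z^9+2z^{10}.
\end{align*}
Up to mirror image, these agree with the specializations at $t=1$ of the polynomials listed in \cite{GK}.

\subsection{The higher colors}
For $n\geq3$ no large knot is needed. The following extends the observation of \cite{GL} for $n=3,4$. See \cite{Liu} for the identification of $\LG^{(n)}$ with $V_n$.

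\begin{prop}
Let $n\geq3$. The coefficient of $q^{4a}$ in $\LG^{(n)}_{3_1}(q^a,q)$ is a polynomial in $y=q^{-2}$ with two terms of opposite sign whose degrees have the same parity. Thus no change of signs of $t$ and $\tq$ makes the coefficients all of one sign.
\end{prop}

\begin{proof}
For $a>0$, the invariant is the sum over \eqref{eq:table} of the cubes of the eigenvalues, weighted by the ratios of modified dimensions. As $q^a\to\infty$, the first row contributes in order $q^{4a}$, and the other rows in lower order. The leading coefficient is the colored Jones polynomial
\begin{multline*}
\frac1{1-y^n}\sum_{j=0}^{n-1}(-1)^jy^{j+3c_j/2}\,(1-y^{2n-1-2j})\\
=1+y^n-y^{2n-1}+y^{2n}-y^{3n-2}+O(y^{3n-1}).
\end{multline*}
For odd $n$, take the terms of degrees $n$ and $2n-1$. For even $n$, take those of degrees $0$ and $3n-2$.
\end{proof}

\end{document}
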